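\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{definition}[subsection]{Definition}

\def\BK{{\mathbb{K}}}
\def\BZ{{\mathbb{Z}}}
\def\CJ{{\mathcal{J}}}
\def\SS{{\mathscr{S}}}
\def\tU{\widetilde{U}}
\def\tUps{\widetilde{\Upsilon}}
\def\e{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\midp}{mid}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title{Zig-zag relations in quantum loop groups, by sorting strings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Negu\c{t}'s theorem that the zig-zag relations generate the radical of the Hopf pairing of the quantum loop group associated to any symmetric Cartan matrix. The proof reduces to a polynomial ring and a finite oriented graph, where the relations allow one to sort strings of vertices by their midpoints. The same argument shows that one relation per zig-zag and degree suffices, and it recovers the description of the shuffle algebra by wheel conditions.
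\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $(d_{ij})_{i,j\in I}$ be a symmetric Cartan matrix: $I$ is finite, $d_{ii}=2$, and $d_{ij}=d_{ji}\in\BZ_{\leq 0}$ for $i\neq j$. Let $\BK$ be a field of characteristic $0$, and let $q\in\BK^\times$ not be a root of unity. Drinfeld's loop presentation \cite{Dr} begins with the algebra $\tU^+$ generated by the coefficients of the series $e_i(z)=\sum_{k\in\BZ}e_{i,k}z^{-k}$, subject to
\begin{equation}
\label{eqn:quad}
e_i(z)e_j(w)(z-wq^{d_{ij}})=e_j(w)e_i(z)(zq^{d_{ij}}-w).
\end{equation}
Adjoin commuting series $h_i(z)=\sum_{k\geq0}h_{i,k}z^{-k}$, with $h_{i,0}$ invertible, such that
\begin{equation}
\label{eqn:he}
h_i(z)e_j(w)=e_j(w)h_i(z)\,\frac{zq^{d_{ij}}-w}{z-wq^{d_{ij}}}
\end{equation}
(expanded in $w/z$). The result is a topological bialgebra, with
$$
\Delta(h_i(z))=h_i(z)\otimes h_i(z),\qquad \Delta(e_i(z))=h_i(z)\otimes e_i(z)+e_i(z)\otimes1.
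$$
In the co-opposite bialgebra, the generators are called $f_{i,-k},h'_{i,-k}$, and the $f$'s generate the subalgebra $\tU^-$. The Hopf pairing between the two bialgebras satisfies
$$
\langle x,yy'\rangle=\langle\Delta(x),y\otimes y'\rangle,\qquad \langle xx',y\rangle=\langle x\otimes x',\Delta^{\mathrm{op}}(y)\rangle.
$$
Its only non-zero values on generators are $\langle e_{i,k},f_{i,-k}\rangle=(q^{-1}-q)^{-1}$ and those given by setting $\langle h_i(z),h'_j(w)\rangle$ equal to the fraction in \eqref{eqn:he}. The radicals $I^\pm\subset\tU^\pm$ of the pairing $\tU^+\otimes\tU^-\to\BK$ are two-sided ideals, and the halves of the \textbf{quantum loop group} are $U_q^\pm(L\mathfrak g)=\tU^\pm/I^\pm$.

\subsection{}
\label{sub:zig-zag}
Negu\c{t} \cite{N1} found explicit generators of $I^+$, which we now recall. If $a,b$ are elements of a set colored by $I$, with colors $i,j$, we write
$$
d_{ab}=d_{ij},\qquad e(z_a)=e_i(z_a),\qquad L_{ab}=z_a-z_bq^{-d_{ab}}.
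$$
Thus \eqref{eqn:quad} reads
\begin{equation}
\label{eqn:quad 2}
L_{ba}\,e(z_a)e(z_b)=-L_{ab}\,e(z_b)e(z_a).
\end{equation}
A \textbf{word} $w$ on a finite set is a listing of its elements, each occurring once. We write $a<_wb$ if $a$ comes before $b$, and $e_w$ for the product of the series $e(z_a)$ in the order of $w$. An arrow $a\to b$ is \textbf{forward} in $w$ if $a<_wb$, and \textbf{backward} otherwise.

\medskip

Given $i\neq j$, integers $k,l\geq0$ with $k+l=-d_{ij}$, and $m\geq1$, the \textbf{distinguished zig-zag} $Z$ of multiplicity $m$ is the following oriented graph. It has a top row of color $i$ and a bottom row of color $j$,
$$
x_{k+m-1}\to\dots\to x_1\to x_0,\qquad\qquad y_{l+m-1}\to\dots\to y_1\to y_0,
$$
whose arrows are called \textbf{horizontal}. It also has the \textbf{diagonal} arrows $x_\alpha\to y_{\alpha+l}$ and $y_\alpha\to x_{\alpha+k}$ for $0\leq\alpha<m$. If we assign the heights $\hgt(x_r)=k-2r$ and $\hgt(y_r)=l-2r$, then $a\to b$ is an arrow exactly when $\hgt(b)=\hgt(a)+d_{ab}$. Put
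$$
\delta(a\to b)=z_aq^{\hgt(a)}-z_bq^{\hgt(b)}=-q^{\hgt(b)}L_{ba}.
$$
For $0\leq\alpha<m$, the $\alpha$-th \textbf{trapezoid} is the oriented cycle
$$
x_\alpha\to y_{\alpha+l}\to\dots\to y_\alpha\to x_{\alpha+k}\to\dots\to x_\alpha.
$$
A \textbf{refined selection} is a sequence $\SS=(\e_0,\dots,\e_{m-1})$, where $\e_\alpha$ is an arrow of the $\alpha$-th trapezoid, such that
\begin{equation}
\label{eqn:rule}
\text{the source of }\e_\alpha\text{ and the target of }\e_{\alpha+1}\text{ lie in different rows.}
\end{equation}
Let $\sigma(\SS)$ be the number of $\alpha\geq1$ for which $\e_\alpha$ ends in the top row. By Lemma \ref{lem:selections} below, there is a word $w_\SS$ on the vertices of $Z$ in which every unselected arrow is forward. Let $\sgn(w_\SS)$ be its sign relative to $x_{k+m-1}\dots x_0\,y_{l+m-1}\dots y_0$, and set
\begin{equation}
\label{eqn:rho}
\rho_Z=\sum_{\SS}(-1)^{\sigma(\SS)}\,\frac{\prod_{\alpha}\delta(\e_\alpha)\prod_{a<_{w_\SS}b}L_{ba}}{\prod_{\text{arrows }\e\text{ of }Z}\delta(\e)}\,\sgn(w_\SS)\,e_{w_\SS}.
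\end{equation}
Each fraction is a polynomial. The choice of $w_\SS$ is irrelevant, by \eqref{eqn:quad 2}: any two choices are connected by transpositions of adjacent letters that are not joined by an unselected arrow.\footnote{This is formula (1.15) of \cite{N1}, where our $x_r,y_r$ are indexed by $t-2r,t'-2r$, and $w_\SS$ lists the vertices in descending order. The heights used there may differ from ours by a common shift, which multiplies $\rho_Z$ by a power of $q$.}

\begin{theorem}[{\cite[Theorem 1.4]{N1}}]
\label{thm:main}
The ideal $I^+$ is generated by the coefficients of the series $\rho_Z$, for all distinguished zig-zags $Z$. Equivalently, \eqref{eqn:quad} and $\rho_Z=0$ are defining relations for $U_q^+(L\mathfrak g)$. The same holds for the negative half, with $f_{i,-k}$ in place of $e_{i,k}$.
\end{theorem}

\subsection{}
The purpose of this paper is to give a direct proof of Theorem \ref{thm:main}. The proof in \cite{N1} goes through duality with the shuffle algebra. It uses two iterated residue computations, a basis of $\tU^+$ that rests on \cite{N2,NSS}, and a truncation argument for taking double orthogonal complements in infinite-dimensional spaces. The duality between relations and wheel conditions is also the method of the later papers \cite{N3,N4,NW,NT}. I am not aware of a previous proof of the theorem that avoids it.

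\medskip

We use none of these ingredients. By the Nullstellensatz, it is enough to work at one point of the torus with coordinates $z_a$. Such a point determines a finite oriented graph, and we call its monochromatic paths \emph{strings}. Modulo simpler terms, the relation $\rho_Z=0$ says that two strings of different colors can be exchanged. Hence every word can be sorted into a product of strings with non-increasing midpoints. Sorted products are then seen to be independent, by setting the variables along each string equal to each other.

\medskip

Several ideas are borrowed. Lemma \ref{lem:selections}, which is needed to make sense of \eqref{eqn:rho}, is from \cite{N1}, and so is the insight that strings should be compared by their midpoints (there, it dictates the choice of contours). Proposition \ref{prop:radical} is the standard formula for the pairing, see \cite{E,N1}. The passage from points of the torus to quivers appears in \cite{N3}, and our graphs are modeled on the quivers of \cite{HL}. Proving independence by triangular specializations is the technique of \cite{FS,FHHSY,T}. For a single color, our sorted products are a form of the decomposition of the cohomological Hall algebra of a type $A$ quiver \cite{R}; compare also the ordering by slopes in \cite{FR}. What is new here is the sorting argument. No result of the papers above is assumed.

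\subsection{}
The same argument yields two further results of \cite{N1}. The first is the sharp form of Theorem \ref{thm:main}. We write $\CT$ for the constant term.

\begin{theorem}
\label{thm:generic}
For every $Z$ and $n\in\BZ$, choose a homogeneous Laurent polynomial $\tau_{Z,n}$ of degree $n$ which does not vanish at the point $z_a=q^{-\hgt(a)}$. Then the elements $\CT(\tau_{Z,n}\rho_Z)$ generate $I^+$.
\end{theorem}

The second concerns the homomorphism from $\tU^+$ to the shuffle algebra of \cite{E,FO},
$$
\tUps(e_{i_1,k_1}\dots e_{i_n,k_n})=\Sym\left[z_1^{k_1}\dots z_n^{k_n}\prod_{a<b}\frac{L_{ab}}{z_a-z_b}\right],
$$
where $z_a$ has color $i_a$ and $\Sym$ is the sum over color-preserving permutations. A Laurent polynomial satisfies the \textbf{wheel conditions} if the following holds for every distinguished zig-zag and every color-preserving injection of its vertices into the variables: the substitution $z_a=\xi q^{-\hgt(a)}$ on the top row and $z_b=\eta q^{-\hgt(b)}$ on the bottom row produces a multiple of $(\xi-\eta)^m$.

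\begin{theorem}
\label{thm:wheel}
The kernel of $\tUps$ is $I^+$. Its image is spanned by the fractions $r/\prod(z_a-z_b)$, where the product is over unordered pairs of different colors, and $r$ is a color-symmetric Laurent polynomial satisfying the wheel conditions.
\end{theorem}

\subsection{}
The paper is organized as follows.

\begin{itemize}[leftmargin=*]
\item Section \ref{sec:quantum} reduces Theorem \ref{thm:main} to Proposition \ref{prop:local}, a statement about polynomials and a finite graph.
\item Section \ref{sec:strings} proves Proposition \ref{prop:local}, which completes the proof of Theorem \ref{thm:main}.
\item Section \ref{sec:complements} proves Theorems \ref{thm:generic} and \ref{thm:wheel}.
\end{itemize}

\section{Quantum loop groups}
\label{sec:quantum}

Let $J^+\subset\tU^+$ be the ideal generated by the coefficients of all the $\rho_Z$. We begin with the two properties of refined selections that we need.

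\begin{lemma}
\label{lem:selections}
Every oriented cycle of $Z$ contains an arrow of every refined selection. Moreover,
\begin{equation}
\label{eqn:identity}
\sum_\SS(-1)^{\sigma(\SS)}\prod_\alpha\delta(\e_\alpha)=0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a cycle avoids $\SS$. It meets both rows; let $x_\alpha$ and $y_{\alpha'}$ be its vertices of smallest index in each. Rule \eqref{eqn:rule} is symmetric in the rows, so we may assume $\alpha\leq\alpha'$. The cycle leaves $x_\alpha$ and $y_{\alpha'}$ along diagonal arrows. It can enter the top row only at an index $\geq\alpha'+k$, so it contains the horizontal path from $x_{\alpha'+k}$ to $x_\alpha$. Likewise it contains the horizontal path from $y_{\alpha+l}$ to $y_{\alpha'}$.

If $\alpha=\alpha'$, the cycle contains the $\alpha$-th trapezoid, which is impossible. If $\alpha<\alpha'$, then none of $\e_\alpha,\dots,\e_{\alpha'}$ is a top horizontal arrow, and $\e_\alpha$ must start in the bottom row. By \eqref{eqn:rule}, $\e_{\alpha+1}$ ends in the top row, so it is the diagonal arrow leaving $y_{\alpha+1}$. Continuing in this way, $\e_{\alpha'}$ is the diagonal arrow leaving $y_{\alpha'}$, which lies on the cycle. This is a contradiction.

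For \eqref{eqn:identity}, let $\alpha\geq1$ and fix $\e_{\alpha-1}$. The allowed arrows $\e_\alpha$ form either a path from $x_\alpha$ to $y_\alpha$, or a path from $y_\alpha$ to $x_\alpha$, and only in the second case do they contribute to $\sigma$. In both cases the signed sum of the $\delta(\e_\alpha)$ telescopes to $z_{x_\alpha}q^{\hgt(x_\alpha)}-z_{y_\alpha}q^{\hgt(y_\alpha)}$. We may therefore sum over $\e_{m-1},\dots,\e_1$ in turn. The remaining factor is the sum of $\delta(\e_0)$ around a cycle, which is $0$.
\end{proof}

\subsection{}
The ideals $I^+$ and $J^+$ are graded by the number of generators of each color. Fix such a degree, and a colored set $V$ with that many elements of each color. Let $W$ be the group of color-preserving permutations of $V$, and $P=\BK[z_a^{\pm1}]_{a\in V}$. Let $M$ be the free $P$-module with a basis $[w]$ indexed by the words on $V$. Fix a reference word, so that every word has a sign, and define
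$$
\pi(F[w])=\sgn(w)\CT(Fe_w)\in\tU^+,\qquad \phi(F[w])=F\prod_{a<_wb}L_{ab}\in P.
$$
The group $W$ acts on $M$ by permuting both variables and letters. The map $\phi$ is $P$-linear and $W$-equivariant. The map $\pi$ is $\BK$-linear, it surjects onto our graded piece of $\tU^+$, and $\pi(gx)=\sgn(g)\pi(x)$. For a subgroup $G\subset W$, put
$$
\Alt_G=\frac1{|G|}\sum_{g\in G}\sgn(g)\,g.
$$

\begin{proposition}
\label{prop:radical}
For $x\in M$, we have $\pi(x)\in I^+$ if and only if $\Alt_W\phi(x)=0$. The isomorphism $e_{i,k}\mapsto f_{i,-k}$ takes $I^+$ onto $I^-$.
\end{proposition}

\begin{proof}
To pair $e(z_1)\dots e(z_n)$ with a product of $n$ $f$'s, apply the iterated coproduct to the former. A term contributes only if it places $e(z_a)$ in the $g(a)$-th tensor factor, for a permutation $g$ that matches the colors. In each factor, use \eqref{eqn:he} to move the $h$'s to the right of the $e$, where they can be replaced by their counit $1$. This gives
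\begin{multline*}
\langle e_{i_1,k_1}\dots e_{i_n,k_n},f_{j_1,-l_1}\dots f_{j_n,-l_n}\rangle=\\
(q^{-1}-q)^{-n}\sum_{g:\ j_{g(a)}=i_a}\CT\Bigg[\prod_az_a^{k_a-l_{g(a)}}\prod_{a<b,\ g(a)>g(b)}\left(-\frac{L_{ab}}{L_{ba}}\right)\Bigg],
\end{multline*}
with each fraction expanded in $z_b/z_a$. Inverting $g$ and the variables shows that this is symmetric under $(i,k)\leftrightarrow(j,l)$, whence the second assertion.

In terms of the series $f_i(z)=\sum_k f_{i,k}z^{-k}$, the formula says that for any word $v$ on $V$,
$$
\big\langle\pi(x),f(z_{v_1})\dots f(z_{v_n})\big\rangle=\frac{\sgn(v)\,|W|}{(q^{-1}-q)^n}\cdot\frac{\Alt_W\phi(x)}{\phi([v])},
$$
expanded for $|z_{v_1}|\ll\dots\ll|z_{v_n}|$. Such an expansion vanishes only if the rational function does, whence the first assertion.
\end{proof}

\subsection{}
\label{sub:graph}
Fix a point $p\in(\BK^\times)^V$, with stabilizer $W_p\subset W$. Let $\Gamma$ be the graph on $V$ with an arrow $a\to b$ whenever $L_{ba}(p)=0$, that is, $p_b=p_aq^{-d_{ab}}$. An arrow is horizontal if its ends have the same color. Put
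$$
u_a=\frac{z_a}{p_a},\qquad R=\BK[u_a]_{a\in V}\subset P,\qquad \delta_{ab}=\begin{cases}u_a-u_b&\text{if }a\to b,\\1&\text{otherwise.}\end{cases}
$$
For an arrow $\e=(a\to b)$ we also write $\delta_\e=\delta_{ab}$. For a word $w$ on any subset of $V$, let $\beta_w$ be the product of $\delta_\e$ over its backward arrows. Let $M_\Gamma$ be the free $R$-module with a basis $\{w\}$ indexed by the words on $V$, and define the $R$-linear map
$$
\phi_\Gamma:M_\Gamma\to R,\qquad\{w\}\mapsto\beta_w.
$$
Let $N_\Gamma\subset M_\Gamma$ be the $R$-submodule generated by the elements
\begin{gather}
\delta_{ab}\{\dots ab\dots\}-\delta_{ba}\{\dots ba\dots\},\label{eqn:local quad}\\
\sum_\SS(-1)^{\sigma(\SS)}\frac{\prod_\alpha\delta_{\e_\alpha}}{\beta_{w_\SS}}\{\dots w_\SS\dots\}.\label{eqn:local rho}
\end{gather}
Here \eqref{eqn:local rho} is taken for every copy of a distinguished zig-zag $Z$ as an induced colored subgraph of $\Gamma$. In each element, the dots stand for a fixed arrangement of the other letters. The fractions are polynomials, because the backward arrows of $w_\SS$ are selected. On a copy of $Z$, the forms $\delta_\e$ and $\delta(\e)$ agree up to a common scalar, so \eqref{eqn:identity} gives $\phi_\Gamma(N_\Gamma)=0$. Note that $N_\Gamma$ is $W_p$-stable.

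\begin{proposition}
\label{prop:local}
If $x\in M_\Gamma$ and $\Alt_{W_p}\phi_\Gamma(x)=0$, then $\Alt_{W_p}x\in N_\Gamma$.
\end{proposition}

This will be proved in Section \ref{sec:strings}. We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:radical}, it is enough to show $I^+=J^+$, and both ideals commute with extension of scalars. So we assume that $\BK$ is algebraically closed. Consider the $P$-submodule $\CJ=\{x\in M:\pi(Px)\subset J^+\}$.

For any $p$, each $L_{ba}/\delta_{ab}$ is a polynomial that does not vanish at $p$; if $a\to b$, it is the constant $-p_b$. Define a $W_p$-invariant polynomial and an injective, $R$-linear, $W_p$-equivariant map by
$$
C=\prod_{a\neq b}\frac{L_{ba}}{\delta_{ab}},\qquad\qquad\theta:M_\Gamma\to M,\quad\{w\}\mapsto\prod_{a<_wb}\frac{L_{ba}}{\delta_{ab}}\cdot[w].
$$
Then $C(p)\neq0$ and $\phi\theta=C\phi_\Gamma$. Replace each $[w]$ by $\sgn(w)e_w$ in the images of \eqref{eqn:local quad} and \eqref{eqn:local rho} under $\theta$. The results are polynomial multiples of relation \eqref{eqn:quad 2} and of $\rho_Z$, multiplied on both sides by the remaining series $e(z_c)$. Hence $\theta(N_\Gamma)\subset\CJ$.

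If $V$ is the vertex set of $Z$ and $p_a=q^{-\hgt(a)}$, then \eqref{eqn:local rho} gives $\pm\rho_Z$ itself. Since $\phi\theta$ kills \eqref{eqn:local rho}, Proposition \ref{prop:radical} shows that $J^+\subset I^+$.

Conversely, let $\pi(x)\in I^+$. After replacing $x$ by $\Alt_Wx$, we may assume that $x$ is antisymmetric and $\phi(x)=0$. Fix $p$, and let $D=C\prod_az_a^N$ with $N$ large. Then $Dx=\theta(x')$ for some $x'\in M_\Gamma$. This $x'$ is $W_p$-antisymmetric and killed by $\phi_\Gamma$, so it lies in $N_\Gamma$ by Proposition \ref{prop:local}. Thus $Dx\in\CJ$, with $D(p)\neq0$. As $p$ was arbitrary, the ideal $\{D\in P:Dx\in\CJ\}$ has no zeros on the torus. It therefore contains $1$, and $\pi(x)\in J^+$.
\end{proof}

\section{Strings}
\label{sec:strings}

In this section we keep the notation of Subsection \ref{sub:graph}, and prove Proposition \ref{prop:local}.

\subsection{}
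Write $\Alt=\Alt_{W_p}$, and consider the vector space
$$
Q=M_\Gamma\big/\{x:\Alt x\in N_\Gamma\}.
$$
In $Q$, the elements of $N_\Gamma$ vanish and $gx=\sgn(g)x$ for $g\in W_p$. We must show that
$$
\Phi=\Alt\circ\,\phi_\Gamma:Q\to R
$$
is injective. We write $R\{w\}$ also for the image of this module in $Q$.

Since $q$ is not a root of unity, there is a function $\hgt:\BK^\times\to\BZ$ with $\hgt(cq^{-1})=\hgt(c)+1$. Put $\hgt(a)=\hgt(p_a)$, so that an arrow $a\to b$ changes the height by $d_{ab}$. Two letters are \textbf{twins} if they have the same color and $p_a=p_b$. The group $W_p$ is generated by transpositions of twins, and no arrow joins two twins.

\begin{definition}
A \textbf{string} $S$ is a non-empty word $a_1\dots a_r$ such that $a_1\to\dots\to a_r$ are horizontal arrows. Its \textbf{midpoint} $\midp S$ is the average height of its letters, and its \textbf{type} is its $W_p$-orbit. The \textbf{level} of a word is its number of forward horizontal arrows.
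\end{definition}

Let $Q_{<w}$ be the sum of the $R\{w'\}$ over all words $w'$ of smaller level than $w$. Relation \eqref{eqn:local quad} has two immediate consequences.

\begin{itemize}[leftmargin=3em]
\item[(A)] If there is no arrow $a\to b$, then $\{\dots ab\dots\}=\delta_{ba}\{\dots ba\dots\}$ modulo $N_\Gamma$.
\item[(B)] If $w=\dots S\dots$ for a string $S$, then $(u_a-u_b)R\{w\}\subset Q_{<w}$ for all $a,b\in S$.
\end{itemize}
Indeed, for (B) we may assume that $b$ is the successor of $a$ in $S$. Then multiplication by $u_a-u_b$ transposes these two letters, which lowers the level.

\begin{lemma}
\label{lem:find}
Let $S,T$ be strings of different colors $i,j$, with $\midp S\leq\midp T$, and suppose that there are $m\geq1$ arrows from $S$ to $T$. Then $S=S_1S_2S_3$ and $T=T_1T_2T_3$, where $S_2,T_2$ are the rows of a distinguished zig-zag of multiplicity $m$ containing all these arrows.
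\end{lemma}

\begin{proof}
The sources and the targets of the arrows form substrings $S^\circ$ and $T^\circ$ of length $m$, with $\midp T^\circ=\midp S^\circ+d_{ij}$. Suppose that $k_0$ letters of $S$ precede $S^\circ$ and $l_0$ letters of $T$ follow $T^\circ$. Then
$$
\midp S^\circ-k_0\leq\midp S\leq\midp T\leq\midp T^\circ+l_0,
$$
so $k_0+l_0\geq-d_{ij}$. Choose $0\leq k\leq k_0$ and $0\leq l\leq l_0$ with $k+l=-d_{ij}$. Extend $S^\circ$ by $k$ letters to the left, and $T^\circ$ by $l$ letters to the right.
\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}
\label{lem:exchange}
Let $w=\dots ST\dots$ and $w^*=\dots TS\dots$, where $S,T$ are strings such that $\midp S\leq\midp T$ and $ST$ is not a string.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=*]
\item If $S,T$ have different types, then the level of $w^*$ is at most that of $w$, and
$$
R\{w\}\subset R\{w^*\}+Q_{<w}.
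$$
\item If $S,T$ have the same type, then $f\{w\}=0$ in $Q$ for every $f\in R$ that is invariant under each transposition of a letter of $S$ with its twin in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1: different colors.} Transposing letters of different colors preserves the level. If there is no arrow from $S$ to $T$, the claim follows from (A).

Suppose next that $S,T$ are the rows of a distinguished zig-zag, and consider \eqref{eqn:local rho}. Let $\SS$ be a refined selection in which some $\e_\alpha$ is horizontal. The $\alpha$-th trapezoid is a cycle, so it has an arrow that is backward in $w_\SS$, hence selected. Its two diagonal arrows belong to no other trapezoid, so they are not selected. The backward arrow is therefore horizontal, and the term of $\SS$ has smaller level than $w$. By \eqref{eqn:rule}, only two selections have no horizontal arrow: all arrows from $S$ to $T$, and all arrows from $T$ to $S$. For these we may take $w_\SS=TS$ and $w_\SS=ST$, and the coefficients are $\pm1$. Thus \eqref{eqn:local rho} has the form
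\begin{equation}
\label{eqn:leading}
\pm\{w\}\pm\{w^*\}+(\text{multiples of words of smaller level}),
\end{equation}
which proves the claim for such $S,T$. In general, apply Lemma \ref{lem:find} and rearrange as follows:
$$
ST\ \leadsto\ S_1T_1\,S_2T_2\,S_3T_3\ \leadsto\ S_1T_1\,T_2S_2\,S_3T_3\ \leadsto\ TS.
$$
The middle step is the one just treated. The outer steps follow from (A), because every arrow from $S$ to $T$ goes from $S_2$ to $T_2$.

\medskip

\emph{Case 2: the same color.} Let $r$ be the number of letters of $S$ with a twin in $T$. If $r=0$, an arrow between the two strings would make $ST$ or $TS$ a string. The former is excluded by hypothesis, and the latter by $\midp S\leq\midp T$. So there are no such arrows, and (A) applies.

Let $r\geq1$, and let $G\cong(\BZ/2)^r$ be generated by the transpositions of the $r$ pairs of twins. Let $w_0$ be obtained from $w$ by sorting the letters of $ST$ by increasing height. By (A), modulo $N_\Gamma$ we have $\{w\}=\beta_{ST}\{w_0\}$, and $G$ fixes $\{w_0\}$. Therefore
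\begin{equation}
\label{eqn:average}
f\{w\}=f\Alt_G(\beta_{ST})\{w_0\}\quad\text{in }Q,\text{ for all }G\text{-invariant }f\in R,
\end{equation}
and similarly for $w^*$ and $\beta_{TS}$. Observe that $\Alt_G$ kills any monomial which involves neither variable of some pair of twins. Since $\midp S\leq\midp T$, there are two possibilities.

\begin{itemize}[leftmargin=*]
\item The string $S$ starts no higher than $T$ starts, and ends no higher than $T$ ends. Then there are $r-1$ arrows from $T$ to $S$, and at least as many from $S$ to $T$. As $\beta_{ST}$ has degree $r-1$, the observation shows that \eqref{eqn:average} is $0$. This proves (b).

\item One string is $a_1\dots a_r$, and the other contains $b_0b_1\dots b_{r+1}$, where $b_n$ is the twin of $a_n$ for $1\leq n\leq r$. Then there are $r$ arrows in each direction, and $\beta_{ST},\beta_{TS}$ are, in some order,
$$
\prod_{n=1}^r(u_{b_{n-1}}-u_{a_n})\qquad\text{and}\qquad\prod_{n=1}^r(u_{a_n}-u_{b_{n+1}}).
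$$
In each product, the only term that involves all $r$ pairs is $\pm u_{a_1}\dots u_{a_r}$. Hence $f\{w\}=\pm f\{w^*\}$ for $G$-invariant $f$.
\end{itemize}
In both situations the level of $w^*$ is at most that of $w$, and $f\{w\}\in R\{w^*\}$ for all $G$-invariant $f$.

Finally, let the types be different, and let $f\in R$ be arbitrary. Some letter $c$ of one string has no twin in the other. Let $a\in S$, $b\in T$ be twins. In $f$, substitute $u_c$ for all variables of the string containing $c$, and $u_a+u_b-u_c$ for all variables of the other string. The result is $G$-invariant. By (B), the substitution changes $f\{w\}$ only by an element of $Q_{<w}$. This proves (a).
\end{proof}

\subsection{}
\label{sub:sorted}
Fix a total order on types of strings in which a larger midpoint implies a larger type. A \textbf{sorted decomposition} $\lambda=(S_1,\dots,S_n)$ is a partition of $V$ into strings, listed with non-increasing types. We compare sorted decompositions by the lexicographic order on their sequences of types. Let $\Lambda$ be a set of representatives of their $W_p$-orbits; it is finite and totally ordered.

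Put $w_\lambda=S_1\dots S_n$, and let $v_r$ be the variable $u_a$ of the first letter $a$ of $S_r$. Let $R_\lambda\subset\BK[v_1,\dots,v_n]$ consist of the polynomials that are antisymmetric in $v_r,v_s$ whenever $S_r,S_s$ are distinct strings of the same type.

\begin{proposition}
\label{prop:span}
We have $Q=\sum_{\lambda\in\Lambda}R_\lambda\{w_\lambda\}$.
\end{proposition}

\begin{proof}
We show by induction on the level of $w$ that $R\{w\}$ lies in the sum. Cut $w$ into strings in any way. As long as there are two consecutive strings $S,T$ with $S$ of smaller type than $T$, merge them if $ST$ is a string, and otherwise exchange them by Lemma \ref{lem:exchange}(a). A merge reduces the number of strings. An exchange preserves that number and reduces the number of inversions. So the process ends at a sorted decomposition $\lambda$. The level has never increased, and
$$
R\{w\}\subset R\{w_\lambda\}+Q_{<w}.
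$$
After acting by $W_p$, we may assume $\lambda\in\Lambda$. By (B), we may replace $R\{w_\lambda\}$ by $\BK[v_1,\dots,v_n]\{w_\lambda\}$. Suppose that $S_r,S_{r+1}$ have the same type. By Lemma \ref{lem:exchange}(b), $f\{w_\lambda\}=0$ if $f(v_1,\dots,v_n)$ is symmetric in $v_r,v_{r+1}$. So for any $f(v_1,\dots,v_n)$, transposing $v_r$ and $v_{r+1}$ changes the sign of $f\{w_\lambda\}$. We may thus replace $f$ by its antisymmetrization, which lies in $R_\lambda$.
\end{proof}

\subsection{}
For $F\in R$, let $F|_\lambda$ be obtained by substituting $v_r$ for all the variables of $S_r$, for every $r$. Then $\beta_w|_\lambda\neq0$ if and only if the arrows inside each string of $\lambda$ are forward in $w$. In particular,
$$
B_\lambda:=\beta_{w_\lambda}|_\lambda=\prod_{r<s}(v_s-v_r)^{\#\{\text{arrows from }S_s\text{ to }S_r\}}\neq0.
$$

\begin{proposition}
\label{prop:triangular}
Let $\lambda,\nu\in\Lambda$ and $f\in R_\nu$. Then $\Phi(f\{w_\nu\})|_\lambda$ is $0$ if $\lambda<\nu$, and it is a positive rational multiple of $fB_\lambda$ if $\lambda=\nu$.
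\end{proposition}

\begin{proof}
Assume $\lambda\leq\nu$. We must sum $\sgn(g)(gf\cdot\beta_{gw_\nu})|_\lambda$ over $g\in W_p$. Consider a non-zero term, and write $g\nu=(T_1,T_2,\dots)$. The letters of each string of $\lambda$ then occur in their own order in $T_1T_2\cdots$.

We claim that every $T_r$ is a string of $\lambda$. If not, let $T_r$ be the first exception, and let $S$ be the string of $\lambda$ containing its last letter $a$. As $S$ is disjoint from $T_1,\dots,T_{r-1}$, the letters preceding $a$ in $S$ lie in $T_r$. So $S$ begins with a final segment of $T_r$. Since $S\neq T_r$, it follows that $\midp S>\midp T_r$. But $\lambda$ contains $T_1,\dots,T_{r-1},S$, and the sorted arrangement of its strings is the lexicographically largest one. Hence $\lambda>\nu$, a contradiction.

Thus $\nu=\lambda$, and $g$ permutes the strings of $\lambda$. Such permutations are generated by exchanges of two consecutive strings of the same type. If these have length $n$, the exchange has sign $(-1)^n$. It multiplies $f$ by $-1$, and it multiplies $B_\lambda$ by $(-1)^{n-1}$, because there are $n-1$ arrows from one string to the other. So each such $g$ contributes exactly $fB_\lambda$.
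\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By Proposition \ref{prop:span}, a non-zero element of $Q$ can be written as $x=\sum_\nu f_\nu\{w_\nu\}$ with $f_\nu\in R_\nu$. Let $\lambda$ be minimal with $f_\lambda\neq0$. By Proposition \ref{prop:triangular}, $\Phi(x)|_\lambda$ is a non-zero multiple of $f_\lambda B_\lambda$. So $\Phi$ is injective.
\end{proof}

\section{Generic coefficients and shuffle algebras}
\label{sec:complements}

The proof of Theorem \ref{thm:main} is now complete. We end by deriving the other two theorems from Section \ref{sec:strings}.

\subsection{}
For the first, we keep track of where the relation attached to a given zig-zag was used.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Fix $Z$, with top row $S$ and bottom row $T$. Let $V$ be its vertex set and $p_a=q^{-\hgt(a)}$, so that $\Gamma=Z$ and $W_p$ is trivial. Let $\rho\in M_\Gamma$ be the element \eqref{eqn:local rho} for $Z$ itself. Let $N'$ be generated by \eqref{eqn:local quad} and by the elements \eqref{eqn:local rho} of zig-zags with fewer vertices. Let $M'$ be generated by $N'$, by $\{TS\}$, and by all words of smaller level than $TS$.

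The two rows have the same midpoint, so we may order the types so that $(T,S)$ is sorted. A zig-zag containing all of $V$ is used in Section \ref{sec:strings} only to exchange $S$ and $T$. This never happens when we sort a word of smaller level, and $TS$ needs no sorting. The proofs of Propositions \ref{prop:span} and \ref{prop:local} therefore give
\begin{equation}
\label{eqn:smaller}
M'\cap\operatorname{Ker}\phi_\Gamma\subset N'.
\end{equation}
By (B), we have $\delta_\e\{ST\}\in M'$ for horizontal $\e$. The same holds for $\e=(x_0\to y_l)$. Indeed, write $S=S'x_0$. As $\e$ is the only arrow from $x_0$ to $T$, relation \eqref{eqn:local quad} gives $\delta_\e\{ST\}\in R\{S'Tx_0\}+N'$. If $S'$ is non-empty, then $\midp S'<\midp T$, and Lemma \ref{lem:exchange} exchanges $S'$ with $T$ using only $N'$.

By \eqref{eqn:leading} and \eqref{eqn:smaller}, we conclude that $\delta_\e\rho\in N'$ for all these arrows $\e$. They form a spanning tree of $Z$, so the ideal of $P$ generated by the forms $\delta_\e$ contains every homogeneous $\tau$ with $\tau(p)=0$. Applying $\theta$ and $\pi$, we see that for such $\tau$, the element $\CT(\tau\rho_Z)$ lies in the ideal generated by the relations of smaller zig-zags. Modulo that ideal, every coefficient of $\rho_Z$ is thus a scalar multiple of some $\CT(\tau_{Z,n}\rho_Z)$. Induction on the number of vertices finishes the proof.
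\end{proof}

\subsection{}
For the second, we use the triangularity of Proposition \ref{prop:triangular} to prove surjectivity.

\begin{proof}[Proof of Theorem \ref{thm:wheel}]
We may assume that $\BK$ is algebraically closed. By definition,
$$
\tUps(\pi(x))=\frac{|W|\Alt_W\phi(x)}{\prod_{a<b}(z_a-z_b)},
$$
where $<$ is the order of the reference word. So the kernel is $I^+$, by Proposition \ref{prop:radical}. Multiplying by the Vandermonde determinant of each color does not affect the wheel conditions. It thus remains to show that an antisymmetric $A\in P$ lies in the ideal $\phi(M)$ if and only if it satisfies the wheel conditions.

Each $\phi([w])$ satisfies them. Indeed, if a horizontal arrow of the zig-zag is backward in $w$, the substitution gives $0$. Otherwise each of the $m$ trapezoids has a backward diagonal arrow, which gives a factor $\xi-\eta$. The same reasoning applies to $\beta_w$, for the copies of zig-zags in $\Gamma$.

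For the converse, multiply $A$ by a power of $\prod_az_a$ to make it a polynomial. It is enough to show $A\in\Phi(Q)$ for every $p$. For then $CA\in\phi(M)$ with $C(p)\neq0$, and the Nullstellensatz applies. We will use only that $A\in R$ is $W_p$-antisymmetric and satisfies the wheel conditions for the copies of zig-zags in $\Gamma$. The elements of $\Phi(Q)$ have both properties.

If $A\neq0$, let $\lambda\in\Lambda$ be minimal with $A|_\lambda\neq0$; it exists because one of the decompositions consists of single letters. We claim that $B_\lambda$ divides $A|_\lambda$. Granting this, the quotient lies in $R_\lambda$ by the sign count in the proof of Proposition \ref{prop:triangular}. By the same proposition, we can subtract an element of $\Phi(Q)$ from $A$ so that $A|_\nu=0$ for all $\nu\leq\lambda$. After finitely many such steps we reach $A=0$.

To prove the claim, let $T=S_r$ and $S=S_s$ with $r<s$, and suppose that there are $m\geq1$ arrows from $S$ to $T$. We need $(v_s-v_r)^m$ to divide $A|_\lambda$. If the colors differ, this is the wheel condition for the zig-zag of Lemma \ref{lem:find}.

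If the colors agree, write $A=EA'$, where $E$ is the product of $u_a-u_b$ over all unordered pairs of twins. If $n$ letters of $S$ have a twin in $T$, then $(v_s-v_r)^n$ divides $E|_\lambda$. We have $m\leq n$, unless $S$ starts lower than $T$ starts and ends lower than $T$ ends. In that case $m=n+1$, and $S=S'S''$ with $S'T$ a string. Replace $S$ and $T$ by $S'T$ and $S''$, omitting the latter if it is empty. Both have smaller midpoint than $T$, so after sorting we obtain a decomposition $\lambda'<\lambda$. Then $A|_{\lambda'}=0$ and $E|_{\lambda'}\neq0$, so $A'|_{\lambda'}=0$. Hence $A'|_\lambda$ vanishes when $v_r=v_s$, which supplies the missing factor.
\end{proof}

\end{document}
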